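# The Degrees of Freedom of the $K$-User Distributed Broadcast Channel Beyond the Weak-CSIT Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ transmitters that share the messages of $K$ users, where transmitter $j$ knows the channel with error variance $P^{-\alpha_j}$. Bazco-Nogueras, de Kerret, Gesbert and Gresset showed that the centralized sum Degrees of Freedom (DoF), $1+(K-1)\max_j\alpha_j$, are achievable in a "Weak-CSIT" regime. We determine the DoF exactly in a range where they fall below the centralized value. We first prove an upper bound that accounts for the distributed channel knowledge and holds for arbitrary codes. We then match it, for every $K$, over an explicit range beyond the Weak-CSIT regime, provided that at least two transmitters are uninformed. For example, three users with accuracies $(\alpha,0,0)$ have exactly $6(1+\alpha)/5$ DoF for $1/4\le\alpha\le3/7$. When $m$ transmitters have accuracy $\alpha$ and the others are uninformed, we also determine the loss from the centralized value within an absolute constant factor, for all $K$, $m$ and $\alpha$.

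## I. Introduction

### A. Network MIMO with Distributed CSIT

The Channel State Information at the Transmitters (CSIT) is *centralized* when all the transmit antennas use the same estimate. If its error variance is $P^{-\alpha}$, the $K$-user MISO broadcast channel has sum DoF
$$\mathrm{DoF}^{\rm CCSI}(\alpha)=1+(K-1)\alpha ,$$
the converse being due to Davoodi and Jafar [2]. The CSIT is *distributed* when each transmitter (TX) acts on its own estimate. The question is how many DoF are lost because the TXs cannot pool their estimates.

### B. Previous Works

With two users nothing is lost [3]. For $K$ users and accuracies $\alpha_1\ge\dots\ge\alpha_K$, Bazco-Nogueras et al. [1] proved the upper bound $\mathrm{DoF}^{\rm CCSI}(\alpha_1)$. They achieved it when, for some $m<K$,
$$\alpha_1=\dots=\alpha_m\le\frac1{1+K(K-m-1)}. \tag{1}$$
Their scheme overloads the channel and lets TX 1 broadcast the resulting interference, adapting an idea of Maddah-Ali and Tse [4]. Outside (1) they obtained a lower bound by time sharing, and they left tighter upper bounds as an open problem.

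Intermediate accuracies are exploited in [5], [6], where a TX coarsens its decisions so that better informed TXs can predict them. An upper bound specific to distributed CSIT appears in [7], for two multi-antenna users and transmit antennas with either perfect or finite-precision CSIT. For $K\ge3$ single-antenna users, we know of no published configuration whose sum DoF are determined and lie below the centralized value.

### C. Main Contributions

- We prove an upper bound for every CSIT configuration (Theorem 1).
- We obtain the exact sum DoF, and the adjacent part of the DoF region, in a range beyond the Weak-CSIT regime (Theorem 2).
- We give a lower bound for arbitrary configurations that nearly matches the upper bound where the loss begins (Theorem 3).
- With $m$ equally informed TXs and the others uninformed, we determine the loss within a constant factor over the whole parameter range (Theorem 4).

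Our schemes take the broadcast of side information from [1] and the predictability principle from [5], [6]. The upper bound refines the collision estimate behind the aligned image sets of [2]. It uses conditionally independent copies, a device familiar from [8].

*Notations.* Logarithms are in base 2, $\bar P=\sqrt P$ and $a^+=\max\{a,0\}$. The Gaussian integers are denoted by $\mathbb Z[\mathrm i]$.

## II. System Model

### A. Transmission Model

There are $K\ge3$ single-antenna TXs and $K$ single-antenna receivers (RXs). In each channel use, RX $k$ observes
$$y_k=\mathbf h_k\mathbf x+z_k ,$$
where $\mathbf h_k$ is row $k$ of $\mathbf H\in\mathbb C^{K\times K}$ and $z_k$ is independent unit-variance complex Gaussian noise. The average power of $\mathbf x$ is at most $P$. The messages $W_1,\dots,W_K$ are independent, uniform and known to all TXs.

### B. CSIT and CSIR Model

As in [1], TX $j$ has the estimate
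$$\hat{\mathbf H}^{(j)}=\mathbf H+\bar P^{-\alpha_j}\boldsymbol\Delta^{(j)},\qquad 1\ge\alpha_1\ge\dots\ge\alpha_K\ge0 ,$$
and every RX knows $\mathbf H$. We call TX $j$ *uninformed* if $\alpha_j=0$.

The entries of $\mathbf H,\boldsymbol\Delta^{(1)},\dots,\boldsymbol\Delta^{(K)}$ are mutually independent, independent of the messages, and i.i.d. over time. They have bounded densities and finite variances, and their laws do not depend on $P$.

The codeword of TX $j$ is a function of the messages and of its own estimates. The upper bound allows this dependence to be noncausal and allows the RXs to know all the estimates. The schemes need neither.

### C. Degrees-of-Freedom Analysis

A nonnegative tuple $(d_1,\dots,d_K)$ is achievable if it is a limit of tuples for which rates $d_k\log P-o(\log P)$ are achievable. The largest achievable sum is $\mathrm{DoF}^{\rm DCSI}$.

We write $\alpha=\alpha_1$ and let $m$ be the number of TXs with $\alpha_j=\alpha$. Define
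$$\delta_j=\alpha-\alpha_j,\qquad \sigma=\sum_{j=1}^{K-1}\delta_j,\qquad \varphi(a)=a+\sum_{j=1}^{K-1}(a-\alpha_j)^+ ,$$
so that $\varphi(\alpha)=\alpha+\sigma$. The *deficit* of a tuple, the *loss* of the network and the *excess* of the configuration are, respectively,
$$\varepsilon=1+(K-1)\alpha-\sum_kd_k,\qquad \Lambda=1+(K-1)\alpha-\mathrm{DoF}^{\rm DCSI},\qquad \chi=\alpha+K\sigma-1 .$$
Condition (1) implies $\chi\le0$, and $\chi>0$ implies $m\le K-2$.

## III. Main Results

### A. Upper Bound

**Theorem 1.** *Every achievable tuple has deficit $\varepsilon\ge0$ and satisfies*
$$d_i\ge\varphi(\alpha-\varepsilon)\qquad\text{for every user } i. \tag{2}$$
*Moreover, every set $\mathcal R$ of $r$ users, with $1\le r\le K/2$, satisfies*
$$\sum_{i\in\mathcal R}d_i\ge r\alpha-2\varepsilon+\sum_{j=1}^{K-r}\Big(\delta_j-\frac{4\varepsilon}r\Big)^+ . \tag{3}$$

The proof is in Appendices A and B. Intuitively, a TX that cannot compute the last digits of a zero-forcing signal must take them from the message, so every message has to be long.

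Since $\varphi(\alpha-\varepsilon)\ge\varphi(\alpha)-(K-m)\varepsilon$, summing (2) over the users gives, when $\chi>0$,
$$\Lambda\ge\frac{\chi}{K(K-m)-1}. \tag{4}$$

### B. Achievability: Exact DoF Beyond the Weak-CSIT Regime

**Theorem 2.** *Let $\alpha>0$ and $\alpha_{K-1}=0$. A tuple with deficit $0\le\varepsilon\le\delta_{m+1}/K$ is achievable if and only if*
$$d_i\ge\varphi(\alpha)-(K-m)\varepsilon\qquad\text{for all } i. \tag{5}$$
*In particular, if $0\le\chi\le(K-m-\frac1K)\,\delta_{m+1}$, then*
$$\mathrm{DoF}^{\rm DCSI}=1+(K-1)\alpha-\frac{\chi}{K(K-m)-1}. \tag{6}$$

Taking $\sigma=(K-m-1)\alpha$ gives the following case, whose range starts where (1) ends.

**Corollary 1.** *If $m\le K-2$ TXs have accuracy $\alpha$ and the others are uninformed, then*
$$\mathrm{DoF}^{\rm DCSI}=\frac{K(K-m)\big(1+(K-2)\alpha\big)}{K(K-m)-1}$$
*whenever*
$$\frac1{1+K(K-m-1)}\le\alpha\le\frac K{1+K(K-1)(K-m-1)} .$$

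### C. Achievability: Arbitrary Configurations

**Theorem 3.** *For any CSIT configuration, any $n\in\{0,\dots,K-1\}$ and any $\beta\in[0,\alpha]$,*
$$\chi\le(K-n)\sum_{j=1}^{K-1}\min\{\delta_j,\beta\}\quad\Longrightarrow\quad\Lambda\le\frac{K-n}{n+1}\,\beta . \tag{7}$$

The choice $\beta=0$, together with (4), shows that $\Lambda=0$ exactly when $\chi\le0$. For $0<\chi\le(K-m-1)\delta_{m+1}$, the choice $n=K-1$, $\beta=\chi/(K-m-1)$ gives
$$\frac{\chi}{K(K-m)-1}\le\Lambda\le\frac\chi{K(K-m-1)} ,$$
with no hypothesis on $\alpha_{K-1}$.

**Theorem 4.** *Let $m\le K-2$ TXs have accuracy $\alpha\in(0,1]$, and let the others be uninformed. Then*
$$\frac{\Lambda^\star}{16}\le\Lambda\le3\Lambda^\star,\qquad\text{where}\quad \Lambda^\star=\frac{\alpha\,\chi^+}{1+(K-1)\alpha}.$$

Theorems 2–4 are proved in Section VI, using the schemes of Section V.

## IV. A Simple Example

Take $K=3$ and accuracies $(3/7,0,0)$. The bounds of [1] place the sum DoF between $34/21$ and $13/7$. We outline how the exact value $12/7$ is reached, ignoring terms at the noise level.

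We use three slots, and user $l$ is idle in slot $l$. Each of the other two users has two symbols of power $P^\alpha$, sent from TX 2 and TX 3. TX 1 cancels each served user's signal at the other served user.

Let $q_{il}$ be the interference that user $i$ creates at the idle RX $l$. User $i$ receives one equation in its two symbols and needs $q_{il}$ as a second one. The idle RX overhears the sum of the two interference terms.

Although six terms are needed, TX 1 broadcasts only four:
$$q_{12}-q_{13},\qquad q_{23}-q_{21},\qquad q_{31}-q_{32},\qquad q_{12}+q_{23}+q_{31}.$$
RX 1 has overheard $q_{21}+q_{31}$. Adding the second term gives $q_{23}+q_{31}$. The fourth term then gives $q_{12}$, and the first gives $q_{13}$. The other RXs proceed cyclically.

The broadcast takes $4\alpha$ DoF, which equals the $3(1-\alpha)$ DoF available above the private signals. Hence $12\alpha/3=12/7$ DoF are delivered per slot.

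## V. Transmission Modes

### A. Encoding and the Common Symbol

Fix a small $\zeta>0$. A *symbol on the levels $[a,b]$* is uniform on
$$\{\bar P^az:\ z\in\mathbb Z[\mathrm i],\ 0\le\operatorname{Re}z,\operatorname{Im}z\le\bar P^{\,b-a}\}$$
and carries $(b-a)^+$ DoF. We write $A=O_p(\bar P^a)$ if $A/\bar P^a$ is bounded in probability. "With high probability" (w.h.p.) refers to $P\to\infty$.

In both modes below, the private signals are $O_p(\bar P^{\alpha+2\zeta})$. TX 1 superimposes a common symbol on the levels $[\alpha+3\zeta,1-\zeta]$, which every RX decodes and removes w.h.p. The common symbols of a block carry side information about the previous block. Their remaining rate carries fresh data, divided arbitrarily among the users.

For the DoF count, it suffices to show that decoding succeeds w.h.p. and that the side information takes at most $1-\alpha$ DoF per slot, up to $O(\zeta)$. The reasons are as follows.

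- To absorb the $O(\zeta)$ terms, design the mode with the accuracies and its parameter $\beta$ multiplied by $\theta<1$. The side information is then at most $\theta(1-\alpha)+O(\zeta)$, whereas the common symbol carries $1-\theta\alpha-O(\zeta)$. Let $\zeta\to0$ and then $\theta\to1$.
- A TX stays silent if its instantaneous power would exceed $P/K$. This has vanishing probability.
- A frame consists of a large fixed number of blocks, followed by one block with only common symbols. Frames form a memoryless channel for each user. By Fano's inequality, vanishing frame error probability gives mutual information with the same DoF as the user's symbols, and an outer code achieves it.

### B. Precoding with Cosets

The next lemma lets a poorly informed TX replace the digits it cannot compute by data.

**Lemma 1.** *Let $0\le a\le\alpha$ and $J<K$. Consider a target $\boldsymbol\xi=\sum_qs_q\mathbf f_q(\mathbf H)$, where the finitely many $s_q=O(\bar P^a)$ depend only on the data. Suppose that the $\mathbf f_q$ are fixed rational vector functions whose entries beyond the $J$-th are constant. Put $\ell=\sum_{j\le J}(a-\alpha_j)^+$. The TXs can send $\boldsymbol\xi+\mathbf e$, with $\mathbf e=O_p(\bar P^{a+2\zeta})$, so that w.h.p.:*

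1. *TX 1 can describe $\mathbf e$ within $O_p(1)$ using $\ell+O(\zeta)$ DoF.*
2. *An RX that knows this description and the $s_q$ decodes $\ell$ additional DoF of data.*

*Proof.* TX $j$ evaluates the target at its estimate and obtains
$$\hat{\boldsymbol\xi}^{(j)}=\boldsymbol\xi+O_p(\bar P^{a-\alpha_j}).$$
For $\alpha_j>0$ this holds because rational functions are locally Lipschitz outside a null set. For $\alpha_j=0$, both vectors are $O_p(\bar P^a)$.

A TX $j>J$ sends $\xi_j$ exactly. For $j\le J$, put $M_j=\lceil\bar P^{(a-\alpha_j)^++\zeta}\rceil$ and take a fresh data symbol $c_j$, uniform on $\mathbb Z[\mathrm i]/M_j\mathbb Z[\mathrm i]$. TX $j$ sends the point $x_j$ of the coset $\bar P^\zeta(c_j+M_j\mathbb Z[\mathrm i])$ nearest to $\hat\xi^{(j)}_j$.

TX 1 repeats this computation with $\hat\xi_j^{(1)}$. It finds the same point unless a cell boundary separates the two estimates. Since $c_j$ is uniform and independent of them, this event has conditional probability at most
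$$2\big(1+\bar P^{-\zeta}|\hat\xi^{(j)}_j-\hat\xi^{(1)}_j|\big)/M_j ,$$
which tends to zero in probability.

TX 1 rounds $x_j-\hat\xi^{(1)}_j$ to $\mathbb Z[\mathrm i]$. The result takes $O(\bar P^{2\zeta}M_j^2)$ values, and it equals $e_j+O_p(1)$ because $a\le\alpha$. This proves the first claim.

An RX that also knows the $s_q$ computes $\xi_j$ and obtains $x_j+O_p(1)$. Rounding to $\bar P^\zeta\mathbb Z[\mathrm i]$ gives $x_j$, and hence $c_j$, w.h.p. ∎

In each slot we apply Lemma 1 to one target per user, transmit the sum, and broadcast all the descriptions. Every RX subtracts the described errors. It is left with the signal that the targets alone would produce, plus $O_p(1)$.

Let $\mathbf w_i$ be column $i$ of $\mathbf H^{-1}$, scaled so that its last entry is 1. Almost surely it is well defined, $\mathbf h_i\mathbf w_i\ne0$, and $\mathbf h_k\mathbf w_i=0$ for $k\ne i$.

### C. Transmission Mode $(n,\beta)$

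A block has one slot for each set $\mathcal N$ of $n$ users. For each set $\mathcal A$ of $n+1$ users, choose symbols $(p_{\mathcal A,i})_{i\in\mathcal A}$ that sum to zero. The first $n$ are fresh symbols of the respective users on the levels $[\alpha-\beta+\zeta,\alpha]$, and the last is minus their sum.

In slot $\mathcal N$ we apply Lemma 1 with $J=K-1$ to the following targets.

- A user $l\notin\mathcal N$ has the target $s_l\mathbf w_l$, with $s_l$ on the levels $[\zeta,\alpha-\beta]$ and $a=\alpha-\beta$.
- A user $i\in\mathcal N$ has the target $s_i\mathbf w_i-\sum_{l\notin\mathcal N}p_{\mathcal N\cup\{l\},i}\,\mathbf w_l$, with $s_i$ on the levels $[\zeta,\alpha]$ and $a=\alpha$.

*Decoding.* An RX $i\in\mathcal N$ is left with $\mathbf h_i\mathbf w_is_i+O_p(1)$ and decodes $s_i$. An RX $l\notin\mathcal N$ is left with
$$\mathbf h_l\mathbf w_l\,(s_l+p_{\mathcal N\cup\{l\},l})+O_p(1)$$
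and decodes both symbols. At the end of the block, each user $i$ knows every $p_{\mathcal A,i}$. It therefore knows all its targets and decodes its additional data.

*DoF analysis.* Per slot, the symbols $s$ and $p$ carry
$$K\alpha-(K-n)\beta+n\beta\,\frac{\binom K{n+1}}{\binom Kn}=K\alpha-\frac{K-n}{n+1}\,\beta . \tag{8}$$
The side information and the additional data both amount to
$$K\sigma-(K-n)\sum_{j<K}\min\{\delta_j,\beta\}. \tag{9}$$

### D. The Overhearing Mode

Assume that $\alpha>0$, $\alpha_{K-1}=0$ and $0\le\beta\le\delta_{m+1}$. A block has $K$ slots. The targets in slot $l$ are as follows.

- User $l$ has the target $s_l\mathbf w_l$, with $s_l$ on the levels $[\zeta,\alpha-\beta]$. Here $a=\alpha-\beta$ and $J=K-1$, so $\ell=\sigma-(K-m-1)\beta$.
- Each user $i\ne l$ has two fresh symbols on the levels $[\zeta,\alpha]$. Its target $\boldsymbol\xi_{il}$ is the vector of $\operatorname{span}(\mathbf w_i,\mathbf w_l)$ having these symbols as its last two entries. Here $a=\alpha$ and $J=K-2$, so $\ell=\sigma-\alpha$.

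The vector $\boldsymbol\xi_{il}$ is almost surely well defined, because the $2\times2$ minors of $\mathbf H^{-1}$ are almost surely nonzero. The two symbols are related to $(\mathbf h_i\boldsymbol\xi_{il},\mathbf h_l\boldsymbol\xi_{il})$ by an invertible linear map that does not depend on $P$. RX $i$ observes the first of these values within $O_p(1)$. We now deliver the second.

*Side information.* TX 1 knows $\mathbf h_l\boldsymbol\xi_{il}$ within $O_p(1)$. With $\Gamma=\lceil\bar P^{\alpha-\beta+\zeta}\rceil$, it writes its rounded estimate as
$$\Gamma q_{il}+r_{il},\qquad q_{il},r_{il}\in\mathbb Z[\mathrm i],\quad|r_{il}|\le\Gamma .$$
W.h.p. $|q_{il}|\le\bar P^{\beta+\zeta}$. Put $q_i=q_{i,i+1}$, with indices modulo $K$. TX 1 broadcasts all the $r_{il}$, the $K(K-2)$ differences $q_{il}-q_i$ for $l\notin\{i,i+1\}$, and the sum $\sum_iq_i$. The differences and the sum make $(K-1)^2$ values of $\beta+O(\zeta)$ DoF each.

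*Decoding.* In slot $l$, RX $l$ subtracts the $r_{il}$ and is left with
$$\Gamma\sum_{i\ne l}q_{il}+\mathbf h_l\mathbf w_ls_l+O_p(1).$$
It decodes $\sum_{i\ne l}q_{il}$ and then $s_l$. Using the differences it finds $\sum_{i\ne l}q_i$. The broadcast sum then gives $q_l$, and the differences give every $q_{lk}$. Thus each user obtains all its missing equations, decodes its symbols, and decodes its additional data.

*DoF analysis.* Each user receives $\varphi(\alpha)$ DoF in each of $K-1$ slots and $\varphi(\alpha)-(K-m)\beta$ in the remaining one. Its average is
$$\varphi(\alpha)-(K-m)\beta/K. \tag{10}$$
The side information per slot is
$$\sigma-(K-m-1)\beta+(K-1)(\sigma-\beta)+\frac{(K-1)^2}K\beta=K\sigma-\Big(K-m-\frac1K\Big)\beta. \tag{11}$$

## VI. Proofs of Theorems 2–4

*Proof of Theorem 2.* Necessity follows from (2). For sufficiency, use the overhearing mode with $\beta=K\varepsilon$. Then (10) is the right side of (5), and subtracting (11) from $1-\alpha$ leaves
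$$\sum_i\big[d_i-\varphi(\alpha)+(K-m)\varepsilon\big].$$
By (5), every summand is nonnegative. So the side information fits in the common symbol, and the spare common rate supplies exactly what each user lacks.

For (6), take $\varepsilon=\chi/(K(K-m)-1)$. The hypothesis on $\chi$ gives $0\le\varepsilon\le\delta_{m+1}/K$, and the symmetric tuple with this deficit meets (5) with equality. Theorem 1 and (4) show that it is optimal. ∎

*Proof of Theorem 3.* The hypothesis in (7) says that (9) is at most $1-\alpha$. The additional data and the spare common rate then total $1-\alpha$. Adding (8) proves the claim. ∎

*Proof of Theorem 4.* If $\chi\le0$, then $\Lambda=\Lambda^\star=0$. Otherwise put
$$N=K-m,\qquad \kappa=\frac{1-\alpha}{K\alpha},\qquad z=\frac N{1+\kappa}.$$
Then
$$\chi=K\alpha(N-1-\kappa),\qquad\Lambda^\star=\frac{\alpha(N-1-\kappa)}{1+\kappa}=\alpha(z-1).$$

We first bound $\Lambda$ from above. If $\kappa\le1/2$, serve only $m+1$ users from the first $m+1$ TXs. Condition (1) holds for that network, so [1] gives $1+m\alpha$ DoF. Hence $\Lambda\le(N-1)\alpha\le3\Lambda^\star$.

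If $\kappa>1/2$, apply (7) with
$$n=\Big\lfloor \frac{K\kappa}{N-1}\Big\rfloor\le K-1,\qquad \beta=\frac{\chi}{(K-n)(N-1)}\le\alpha .$$
This gives
$$\Lambda\le\frac{\chi}{(N-1)(n+1)}\le\frac{\chi}{K\kappa}\le3\Lambda^\star .$$

For the lower bound, (4) gives $\Lambda\ge\chi/(KN)=\Lambda^\star/z$, which suffices if $z\le4$. If $z>4$, put $r=\lfloor z/2\rfloor\le N/2$ and apply (3) to the $r$ smallest entries of an optimal tuple. Their sum is at most $r\alpha(1+\kappa)$, so
$$r\alpha\kappa\ge-2\Lambda+(N-r)(\alpha-4\Lambda/r).$$
Rearranging,
$$\Lambda\ge\frac\alpha4\,r\Big(1-\frac rz\Big)\ge\frac\alpha4\Big(\frac z4-\frac1z\Big)\ge\frac{\alpha(z-1)}{16}.\qquad∎$$

## VII. Conclusion

An upper bound that accounts for distributed CSIT, together with a scheme that exploits overheard sums of interference, gives the exact DoF over a range in which the centralized value cannot be reached. The exact DoF for all configurations remain open. Beyond the threshold, our exact result needs two uninformed TXs and the stated range of $\chi$. For three users with accuracies $(1,0,0)$, for instance, the bounds above are $2$ and $12/5$.

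## Appendix A. Entropy Estimates

Fix a large $P$ and a code of length $T$ with rates $d_k\log P$, whose error probability vanishes as $T\to\infty$. Variables now stand for sequences of length $T$. Put $W=(W_1,\dots,W_K)$ and $Y_k=\mathbf h_k\mathbf x$, and let
$$\mathcal E_j=(\hat{\mathbf H}^{(j)},\dots,\hat{\mathbf H}^{(K)}),\qquad \mathcal G=(\mathbf H,\mathcal E_1).$$

Entropies $H$, differential entropies $\mathrm h$ and mutual informations $I$ are all divided by $T\log P$. We abbreviate $H(\cdot\mid\cdot,\mathcal G)$ to $H_{\mathcal G}(\cdot\mid\cdot)$. We write $A\lesssim B$ if
$$A\le B+O(\log\log P/\log P)+o(1),$$
where $o(1)$ refers to $T\to\infty$. Constants depend only on $K$ and on the laws in Section II. We say that $S$ *yields* $A$ if $H_{\mathcal G}(A\mid S)\lesssim0$.

A sequence $A$ is *tame* if $\frac1T\sum_t\mathbb E\log(1+\|A(t)\|)=O(1)$. Sums and products of tame sequences are tame. By the power constraint, $\mathbf x/\bar P$ is tame.

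A *profile* is a random sequence $\nu$ whose entries lie in a fixed set of $(\log P)^{O(1)}$ numbers in $[0,1]$. Its mean is $\overline\nu=\frac1T\sum_t\mathbb E\,\nu(t)$. Since $H(\nu)\lesssim0$, we may condition on any bounded number of profiles at negligible cost. We write $[A]_\nu$ for the sequence $\bar P^{-\nu(t)}A(t)$, rounded entrywise to $\mathbb Z[\mathrm i]$.

**Lemma 2.**

*(a) Let $A$ be a scalar sequence, and let $\mu,\nu$ be profiles. If $\hat A$ is a function of $(S,\mu)$ and $\bar P^{-\mu}(A-\hat A)$ is tame, then*
$$H([A]_\nu\mid S)\lesssim\overline{(\mu-\nu)^+}.$$

*(b) Let $\mathbf g(t)\in\mathbb C^{1\times r}$ and $\gamma\ge0$. Let $\hat{\mathbf g},\mathbf u,b$ and the profiles $\rho,\lambda$ be functions of $S$. Suppose that $\bar P^\gamma(\mathbf g-\hat{\mathbf g})$ and $\bar P^{-\rho}(\mathbf g\mathbf u-b)$ are tame, and that $\|\mathbf u(t)\|\ge\bar P^{\lambda(t)}$ whenever $\lambda(t)>\rho(t)+\gamma$. Then*
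$$\mathrm h(\mathbf g\mid S)\lesssim-(r-1)\gamma+\overline\rho-\overline\lambda .$$

*(c) For disjoint sets $E,E'$ of entries of $\mathbf H$,*
$$\mathrm h(\mathbf H_E\mid\mathbf H_{E'},\mathcal E_j)\gtrsim-|E|\alpha_j .$$
*Moreover, the inverse of any fixed square submatrix of $\mathbf H$ is tame.*

*Proof.* (a) Condition on the profiles and put $R=\bar P^{(\mu-\nu)^+}$. Then $([A]_\nu-[\hat A]_\nu)/R$ is tame. In each slot, bound the entropy of this difference by its cross-entropy with the law on $\mathbb Z[\mathrm i]$ proportional to $(1+|z|/R)^{-3}$. The normalizing constant is $O(R^2)$, which gives the claim.

The same comparison with a density on $\mathbb C$ gives the following. If $\hat A$ and a real sequence $\tau$ are functions of $S$, and $\bar P^{-\tau}(A-\hat A)$ is tame, then
$$\mathrm h(A\mid S)\lesssim\overline\tau . \tag{12}$$

(b) In each slot, use an orthonormal basis whose first vector is parallel to $\mathbf u(t)$, or any basis if $\mathbf u(t)=0$. Apply (12) with $\tau=-\gamma$ to the last $r-1$ coordinates of $\mathbf g$, and with $\tau=\rho-\lambda$ to the first. For the first coordinate, the approximation comes from $\hat{\mathbf g}$ when $\lambda\le\rho+\gamma$, and it is $b/\|\mathbf u\|$ otherwise.

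(c) By independence,
$$\mathrm h(\mathbf H\mid\mathcal E_j)=\mathrm h(\mathbf H)+\sum_{l\ge j}\mathrm h(\bar P^{-\alpha_l}\boldsymbol\Delta^{(l)})-\mathrm h(\mathcal E_j).$$
Since the densities are bounded, the terms before the last total $\gtrsim-K^2\sum_{l\ge j}\alpha_l$. Since the variances are finite,
$$\mathrm h(\mathcal E_j)\le\mathrm h(\hat{\mathbf H}^{(j)})+\sum_{l>j}\mathrm h(\hat{\mathbf H}^{(l)}-\hat{\mathbf H}^{(j)})\lesssim-K^2\sum_{l>j}\alpha_l .$$
Thus $\mathrm h(\mathbf H\mid\mathcal E_j)\gtrsim-K^2\alpha_j$. By (12), the entries outside $E$ have differential entropy $\lesssim-(K^2-|E|)\alpha_j$ given $\mathcal E_j$. Subtracting proves the first claim.

Finally, the norm of a row of the inverse is the reciprocal of the distance from one column to the span of the others. By independence and bounded densities, this distance is below $s$ with probability $O(s^2)$. Hence the inverse is tame. ∎

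We also note that $[Y_k]_0$ yields $W_k$. This follows from Fano's inequality and $I(W_k;y_k\mid[Y_k]_0,\mathcal G)\lesssim0$. The latter holds because $Y_k-[Y_k]_0$ is bounded and is observed in unit-variance Gaussian noise.

## Appendix B. Proof of Theorem 1

### A. The Useful Resolution of a Receiver

The next lemma finds, for each RX, a level below which its output is not needed. At $\alpha$ levels higher, the RX knows the whole transmitted vector.

**Lemma 3.** *For each user $k$ there is a profile $\nu_k\le1-\alpha$ such that $O_k=(\nu_k,[Y_k]_{\nu_k})$ yields both $W_k$ and $[\mathbf x]_{\nu_k+\alpha}$.*

*Proof.* We drop the index $k$ from $Y$, $\mathbf h$, $\nu$ and $O$. Let $\hat{\mathbf h}$ be the estimate of $\mathbf h$ at TX 1.

Draw $W'$ as a conditionally independent copy of $W$ given $(W_k,[Y]_0,\mathcal G)$. Then $W'$ is independent of $\mathcal G$, and $W'_k=W_k$. Let $\mathbf x'$ be the codeword of $W'$ under the same estimates, and put $\mathbf u=\mathbf x-\mathbf x'$. The two rounded outputs agree, so $|\mathbf h\mathbf u|\le\sqrt2$ in every slot.

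Let $\nu(t)$ be the largest multiple of $1/\log P$ in $[0,1-\alpha]$ satisfying $\bar P^{\nu(t)+\alpha}\le\|\mathbf u(t)\|$, or zero if there is none. Then
$$\bar P^{-\nu-\alpha}\|\mathbf u\|\le\sqrt2\max\{1,\|\mathbf u\|/\bar P\}.$$
So $\bar P^{-\nu-\alpha}\mathbf u$ is tame. Since $\hat{\mathbf h}\mathbf u=\mathbf h\mathbf u+(\hat{\mathbf h}-\mathbf h)\mathbf u$, the sequence $\bar P^{-\nu}\hat{\mathbf h}\mathbf u$ is tame as well.

Apply Lemma 2(b) with $\mathbf g=\mathbf h$, $\gamma=\alpha$, $b=0$, $\rho=0$ and $\lambda=\nu+\alpha$. It gives $\mathrm h(\mathbf h\mid W,W',\mathcal E_1)\lesssim-K\alpha-\overline\nu$. Together with Lemma 2(c),
$$\begin{aligned}\overline\nu&\lesssim I(W,W';\mathbf H\mid\mathcal E_1)=I(W;\mathbf H\mid W',\mathcal E_1)\\&\le H(W\mid W',\mathcal E_1)-H_{\mathcal G}(W\mid W_k,[Y]_0).\end{aligned} \tag{13}$$
The last step uses the conditional independence of $W$ and $W'$.

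Put $\hat Z=(\nu,[\hat{\mathbf h}\mathbf x]_\nu,[\mathbf x]_{\nu+\alpha})$ and $Z=(O,[\mathbf x]_{\nu+\alpha})$. Then
$$H(W\mid W',\mathcal E_1)\lesssim H(W\mid W_k,\hat Z,\mathcal E_1)\lesssim H_{\mathcal G}(W\mid W_k,\hat Z)\lesssim H_{\mathcal G}(W\mid W_k,Z). \tag{14}$$
The three steps are justified as follows.

1. By Lemma 2(a) and the two tameness statements, $H(\hat Z\mid W',\mathcal E_1)\lesssim0$.
2. Since $\hat Z$ is a function of $(W,\nu,\mathcal E_1)$, conditioning on $\mathbf H$ costs at most $I(W,\nu;\mathbf H\mid\mathcal E_1)\le H(\nu)$.
3. Since $Y=\hat{\mathbf h}\mathbf x-(\hat{\mathbf h}-\mathbf h)\mathbf x$, Lemma 2(a) shows that $\hat Z$ yields $Z$.

Both $Z$ and $[Y]_0$ are functions of $(W,\nu,\mathcal G)$. Hence (13) and (14) give
$$H_{\mathcal G}([Y]_0\mid W_k)\gtrsim H_{\mathcal G}(Z\mid W_k)+\overline\nu . \tag{15}$$

On the other hand, Lemma 2(a) gives $H_{\mathcal G}([Y]_0\mid O)\lesssim\overline\nu$. The left side of (15) is therefore $\lesssim H_{\mathcal G}(O\mid W_k)+\overline\nu$, so $(O,W_k)$ yields $Z$.

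Likewise $H_{\mathcal G}([Y]_0)\lesssim H_{\mathcal G}(O)+\overline\nu$. Subtracting (15) gives
$$d_k\lesssim I(W_k;[Y]_0\mid\mathcal G)\lesssim I(W_k;O\mid\mathcal G).$$
Thus $O$ yields $W_k$, and hence also $Z$. ∎

We construct the $K$ profiles on one probability space. For a nonempty set $\mathcal F$ of users, define slot by slot
$$\mu_{\mathcal F}=\min_{k\in\mathcal F}\nu_k,\qquad\eta_{\mathcal F}=\sum_{k\in\mathcal F}\min\{\alpha,\nu_k-\mu_{\mathcal F}\},\qquad\rho_{\mathcal F}=\min\Big\{\max_{k\in\mathcal F}\nu_k,\ \mu_{\mathcal F}+\alpha\Big\}.$$

**Lemma 4.** *With $f=|\mathcal F|$ and $O_{\mathcal F}=(O_k)_{k\in\mathcal F}$,*
$$H_{\mathcal G}(O_{\mathcal F})\lesssim1+(f-1)\alpha-\overline{\mu_{\mathcal F}}-\tfrac12\,\overline{\eta_{\mathcal F}}, \tag{16}$$
$$H_{\mathcal G}(O_{\mathcal F})\lesssim1+(f-1)\alpha-\tfrac{f-1}f\,\overline{\rho_{\mathcal F}}. \tag{17}$$

*Proof.* Number the users of $\mathcal F$ in any order and put $\mu_k=\min\{\nu_1,\dots,\nu_k\}$. By Lemma 3, $(O_1,\dots,O_{k-1})$ yields $[\mathbf x]_{\mu_{k-1}+\alpha}$. The chain rule and Lemma 2(a) therefore bound $H_{\mathcal G}(O_{\mathcal F})$, in the sense of $\lesssim$, by the mean of
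$$1-\nu_1+\sum_{k=2}^f(\alpha+\mu_{k-1}-\nu_k)^+=1+(f-1)\alpha-\mu_{\mathcal F}-\psi ,$$
where
$$\psi=\sum_{k=2}^f\min\{\alpha,(\nu_k-\mu_{k-1})^+\}.$$
It remains to average $\psi$ over suitable orders, in each slot.

Fix a user attaining $\mu_{\mathcal F}$. Every other user follows it in either a given order or the reverse order. The average of $\psi$ over these two orders is thus at least $\eta_{\mathcal F}/2$, which proves (16).

For (17), average over the $f$ cyclic shifts of a given order. If $\tau\in[\mu_{\mathcal F},\rho_{\mathcal F})$, the set $\{k:\nu_k>\tau\}$ is a nonempty proper subset of $\mathcal F$. It is therefore an initial segment of at most one shift. In every other shift, some $k\ge2$ satisfies
$$\mu_{k-1}\le\tau<\min\{\nu_k,\mu_{k-1}+\alpha\}.$$
The length of this interval is the $k$-th term of $\psi$. Integrating over $\tau$ shows that the average of $\psi$ is at least $\frac{f-1}f(\rho_{\mathcal F}-\mu_{\mathcal F})$, which proves (17). ∎

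### B. The Cost of Distributed CSIT

So far we have used only the best accuracy $\alpha$. The next lemma uses the fact that each TX sees only its own estimate.

**Lemma 5.** *Let $\mathcal R$ be a set of $r$ users, $1\le r<K$, with complement $\mathcal F$. For any profile $\rho$, put*
$$S=\big(\rho,\ W_{\mathcal F},\ ([Y_k]_\rho)_{k\in\mathcal F}\big),\qquad L=H_{\mathcal G}(W\mid S).$$
*There is a profile $\lambda\ge\rho$ such that $S$ yields $[\mathbf x]_\lambda$ and*
$$\sum_{i\in\mathcal R}d_i\gtrsim L+\sum_{j=1}^{K-r}(\overline\lambda-\overline\rho-\alpha_j)^+ . \tag{18}$$

*Proof.* Draw a new conditionally independent copy $W'$ of $W$ given $(S,\mathcal G)$, and let $\mathbf u$ be the difference of the two codewords. Since $W'$ is independent of $\mathcal G$ and $W'_{\mathcal F}=W_{\mathcal F}$,
$$I(W,W';\mathcal G)=H(W\mid W')-H_{\mathcal G}(W\mid W')\le\sum_{i\in\mathcal R}d_i-L . \tag{19}$$

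Write the rows of $\mathbf H$ indexed by $\mathcal F$ as $[\mathbf B\ \ \mathbf C]$, with $\mathbf B$ square. Let $\mathbf v_1,\dots,\mathbf v_{K-r}$ be the rows of $\mathbf V=-\mathbf B^{-1}\mathbf C$, and let $\tilde{\mathbf u}$ consist of the last $r$ entries of $\mathbf u$. We have $|\mathbf h_k\mathbf u|\le\sqrt2\bar P^\rho$ for $k\in\mathcal F$. Multiplying by $\mathbf B^{-1}$ shows that
$$\bar P^{-\rho}(\mathbf v_j\tilde{\mathbf u}-u_j)\ \text{ is tame for every } j\le K-r. \tag{20}$$

Let $\lambda(t)$ be the largest of $\rho(t)$ and those multiples $\tau\in[0,1]$ of $1/\log P$ that satisfy $\bar P^\tau\le\|\tilde{\mathbf u}(t)\|$. As in Lemma 3, $\bar P^{-\lambda}\tilde{\mathbf u}$ is tame. By (20), so is $\bar P^{-\lambda}\mathbf u$. Hence $(S,W')$ yields $[\mathbf x]_\lambda$. Since $I(W,\lambda;W'\mid S,\mathcal G)\le H(\lambda)\lesssim0$, the variable $S$ alone yields $[\mathbf x]_\lambda$.

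We now reveal the estimates from the worst to the best. Put
$$U_j=(\mathbf B,\mathcal E_j,\mathbf v_{j+1},\dots,\mathbf v_{K-r}).$$
These are functions of $\mathcal G$, and $U_{j-1}$ contains $(U_j,\mathbf v_j)$. By the chain rule,
$$I(W,W';\mathcal G)\ge\sum_{j=1}^{K-r}I(W,W';\mathbf v_j\mid U_j). \tag{21}$$

Lemma 2(c) and a linear change of variables give $\mathrm h(\mathbf V\mid\mathbf B,\mathcal E_j)\gtrsim-r(K-r)\alpha_j$. If $\hat{\mathbf C}^{(j)}$ is the estimate of $\mathbf C$ at TX $j$, then $\bar P^{\alpha_j}(\mathbf V+\mathbf B^{-1}\hat{\mathbf C}^{(j)})$ is tame. Applying (12) to the rows other than $\mathbf v_j$ and subtracting gives
$$\mathrm h(\mathbf v_j\mid U_j)\gtrsim-r\alpha_j .$$

The entries $u_j$ and $\tilde{\mathbf u}$ belong to TXs of index at least $j$, so they are functions of $(W,W',\mathcal E_j)$. By (20), Lemma 2(b) applies with $\gamma=\alpha_j$:
$$\mathrm h(\mathbf v_j\mid U_j,W,W',\rho,\lambda)\lesssim-(r-1)\alpha_j+\overline\rho-\overline\lambda .$$
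The $j$-th term of (21) is therefore $\gtrsim\overline\lambda-\overline\rho-\alpha_j$. It is also nonnegative. Combining this with (19) proves (18). ∎

### C. Completion of the Proof

Let $\mu$ and $\eta$ denote $\mu_{\mathcal F}$ and $\eta_{\mathcal F}$ for the set of all users. Since $(O_1,\dots,O_K)$ yields $W$, (16) gives
$$\overline\eta\lesssim2\varepsilon . \tag{22}$$
In particular, $\varepsilon\gtrsim0$.

*Proof of (2).* Apply Lemma 5 with $\mathcal R=\{i\}$ and $\rho=\rho_{\mathcal F}$. In each slot, either $\rho\ge\nu_k$ for all $k\in\mathcal F$, or $\rho=\mu_{\mathcal F}+\alpha$. Lemmas 2(a) and 3 thus show that $O_{\mathcal F}$ yields $S$. Since $\sum_kd_k\le H_{\mathcal G}(S)+L$, (17) gives
$$L\gtrsim\alpha-\varepsilon+\frac{K-2}{K-1}\,\overline\rho .$$

Moreover, $S$ yields $[\mathbf x]_\lambda$ and $[Y_i]_0$ yields $W_i$, so $L\lesssim\overline\lambda$ by Lemma 2(a). Substituting both bounds in (18) and dropping the term $j=1$,
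$$\begin{aligned}d_i&\gtrsim\alpha-\varepsilon+\frac{K-2}{K-1}\,\overline\rho+\sum_{j=2}^{K-1}\Big(\alpha-\varepsilon-\alpha_j-\frac{\overline\rho}{K-1}\Big)^+\\&\ge\alpha-\varepsilon+\sum_{j=2}^{K-1}(\alpha-\varepsilon-\alpha_j)^+ .\end{aligned}$$
The missing term of $\varphi(\alpha-\varepsilon)$ is $(-\varepsilon)^+\lesssim0$.

*Proof of (3).* Apply Lemma 5 with the given $\mathcal R$ and $\rho=\mu_{\mathcal F}$. For $k\in\mathcal F$, the variable $O_{\mathcal F}$ yields $[Y_k]_{\min\{\nu_k,\rho+\alpha\}}$. Hence $H_{\mathcal G}(S\mid O_{\mathcal F})\lesssim\overline{\eta_{\mathcal F}}$. Since $\eta_{\mathcal F}\le\eta$, (16) and (22) give
$$H_{\mathcal G}(S)\lesssim1+(K-r-1)\alpha-\overline\rho+\varepsilon,\qquad\text{so}\qquad L\gtrsim r\alpha+\overline\rho-2\varepsilon . \tag{23}$$

The variable $S$ yields $O_{\mathcal F}$ and $[\mathbf x]_\lambda$. List the users of $\mathcal R$ after those of $\mathcal F$, and let $\mu_k$ again be the running minimum of the profiles. As in Lemma 4, $L$ is $\lesssim$ the mean of
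$$\begin{aligned}\sum_{k\in\mathcal R}\big(\min\{\lambda,\mu_{k-1}+\alpha\}-\nu_k\big)^+&\le\sum_{k\in\mathcal R}\big(\lambda-\rho+\min\{\alpha,\rho-\mu\}+\mu_{k-1}-\mu_k\big)\\&\le r(\lambda-\rho)+\eta+\rho .\end{aligned}$$
The last step uses $r\min\{\alpha,\rho-\mu\}\le\eta$, which holds because $\mathcal F$ has at least $r$ users, each with $\nu_k\ge\rho$.

Comparing with (23) and using (22) gives $\overline\lambda-\overline\rho\gtrsim\alpha-4\varepsilon/r$. Substituting this and (23) in (18) gives (3), with $\gtrsim$ in place of $\ge$.

Letting $T\to\infty$ and then $P\to\infty$ proves Theorem 1. ∎
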